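\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{cor}{Corollary}

\newcommand\F{{\mathcal F}}
\newcommand\FF{{\mathbf F}}
\newenvironment{proof}%
{\noindent{\emph{Proof.}\ }}%
{\hfill$\square$\par\bigskip}%

\begin{document}

\title{Minimal obstructions for edge decompositions and hardness of testing outerthickness two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{outerthickness} of a graph is the least number of outerplanar graphs into which its edges can be partitioned. We prove that testing whether it is at most two is NP-complete. This is a special case of a dichotomy. Fix $k\geq 2$ nontrivial graph classes, each closed under topological minors and 1-sums, and ask whether the edges of a given graph can be partitioned into $k$ graphs, one from each class. The problem is polynomial if all the classes consist of forests, and in every other case it is NP-hard, even for graphs of bounded degree. It follows that testing whether the uncrossed number is at most two is NP-hard as well.
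\end{abstract}

\noindent\textbf{Running head:} Hardness of outerthickness two

\medskip
\noindent\textbf{AMS classifications:} 05C10, 05C70, 68Q17.

\medskip
\noindent\textbf{Keywords:} Outerthickness, thickness, edge decomposition, minimal obstruction, uncrossed number.

\section{Introduction}\label{Intr}

A graph has \emph{outerthickness} at most $k$ if its edges can be partitioned into $k$ outerplanar graphs. With planar graphs or forests in place of outerplanar graphs one obtains the \emph{thickness} and the \emph{arboricity}. All graphs in this paper are finite and simple. Parallel edges occur only when we speak of multigraphs, and there two parallel edges form a cycle of length 2.

Arboricity can be computed in polynomial time \cite{E}, whereas Mansfield \cite{M} proved that recognizing graphs of thickness two is NP-complete. Guy and Nowakowski \cite{GN} determined the outerthickness of complete graphs, and Gon\c{c}alves \cite{G} showed that planar graphs have outerthickness at most two.

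The complexity of outerthickness remained unknown for much longer. The recent progress on it is best described in a general setting. A \emph{$1$-sum} of two graphs is obtained from their disjoint union by identifying a vertex of one with a vertex of the other. We call a class of graphs \emph{admissible} if
\begin{itemize}
\item[(C1)] it is closed under taking topological minors;
\item[(C2)] it is closed under 1-sums;
\item[(C3)] it contains $K_2$ and is not the class of all graphs.
\end{itemize}

{\bf Example 1.}
If we exclude a nonempty set of 2-connected graphs, as minors or as topological minors, we obtain an admissible class. Forests, cacti, outerplanar graphs, planar graphs, graphs of treewidth at most $t$ $(t\geq1)$ and $K_t$-minor-free graphs $(t\geq 3)$ arise in this way. So do the \emph{triangular forests}, the graphs in which every cycle is a triangle.

\medskip

{\bf Example 2.}
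Pseudoforests satisfy (C1) and (C3) but not (C2). They are the independent sets of a matroid, so partitions into pseudoforests can be found in polynomial time \cite{E}. As noted in \cite{LLT}, this shows that (C2) cannot simply be dropped from the hardness results below.

\medskip

Lee, Liu and Tsai \cite{LLT} proved that for every $k\geq 3$ and every decidable admissible class $\F$ containing a triangle, it is NP-hard to decide whether a graph is the union of $k$ members of $\F$. Their reduction is from $k$-edge-coloring, which is easy for $k=2$. Bibrowski and Masa\v{r}\'{\i}k \cite{BM} then proved NP-completeness for $k=2$ when $\F$ is the class of triangular forests. They left the following problem open.

\begin{quote}
Is it NP-hard to decide whether a graph has outerthickness at most two? Does the same hold for partitions into two members of any other admissible class containing a triangle?
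\end{quote}

\noindent
We answer both questions affirmatively, and we also allow the parts to come from different classes. For any $k\geq2$ admissible classes, the partition problem is NP-hard unless all of them are the class of forests. Thus it is NP-complete to decide whether a graph splits into two outerplanar graphs, into two cacti, into two graphs of treewidth at most two, or into a planar graph and a forest. The hardness results of \cite{M,LLT,BM} just mentioned are special cases. Our theorem may be compared with that of Farrugia \cite{F} on vertex partitions, where the exceptional easy problem is bipartiteness.

The plan of the proof comes from the work of Korzhik and Mohar \cite{KM} on 1-planarity. They join copies of a rigid graph into a frame which the remaining edges cannot pass through, and they encode the instance by small pieces that have few possible positions in the frame. They also study minimal obstructions. For an arbitrary admissible class we cannot exhibit a rigid graph explicitly, but a minimal obstruction with one edge removed turns out to be rigid enough. The use of critical graphs as gadgets is familiar from Ramsey theory, see \cite{BEL}.

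In Sect.~\ref{Sec:2} we construct these gadgets, called \emph{barriers}. In Sect.~\ref{Sec:3} we assemble barriers into a frame in which, outside the barriers, only certain prescribed triangles can be monochromatic cycles. From then on, all that matters about a class is whether it contains a triangle.

The dichotomy, Theorem~\ref{thm:main}, is proved in Sect.~\ref{Sec:4}. When at least three classes contain a triangle we reduce from edge-coloring, as in \cite{LLT}. When exactly two do, we use a result of B\'erczi, Cs\'aji and Kir\'aly \cite{BCK} on rainbow spanning trees. When only one does, we give a reduction from satisfiability.

In Sect.~\ref{Sec:5} we derive the consequences for outerthickness, the uncrossed number, and thickness on surfaces.

\section{Barriers based on minimal obstructions}\label{Sec:2}

An admissible class is closed under disjoint unions: using (C2) and (C3), join two members by an edge, and then delete this edge. Together with (C1) and (C2), this gives the following observation.

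\medskip

(A) A graph belongs to an admissible class if and only if all its blocks do.

\medskip

In particular, an admissible class contains all forests. If it contains any other graph, then it contains $K_3$ by (C1). In that case we call the class \emph{cyclic}.

Until the end of Sect.~\ref{Sec:4} we fix a sequence $\FF=(\F_1,\dots,\F_k)$ of admissible classes, where $k\geq 2$. An \emph{$\FF$-coloring} of a graph is an assignment of colors $1,\dots,k$ to its edges such that, for each $i$, the spanning subgraph formed by the edges of color $i$ belongs to $\F_i$. The color $i$ is \emph{cyclic} if $\F_i$ is cyclic. Clearly, an $\FF$-coloring of a graph restricts to an $\FF$-coloring of each subgraph.

Each $\F_i$ misses some graph, and hence misses all sufficiently large complete graphs. By Ramsey's theorem, some complete graph is not $\FF$-colorable. Therefore there is a \emph{minimal obstruction}, that is, a graph $M$ which is not $\FF$-colorable, although $M-e$ is $\FF$-colorable for every edge $e$.

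Fix a minimal obstruction $M$ and an edge $st$ of $M$, and let $Q=M-st$. A copy of $Q$ is called a \emph{barrier}, and the copies of $s$ and $t$ are its \emph{ends}. The graph $Q$ depends only on $\FF$, so it can be built into a reduction even if the classes are undecidable.

\begin{lem}\label{lem:barrier}
Let $B$ be a barrier with ends $s,t$ contained in a graph $G$. In every $\FF$-coloring of $G$ the following holds for every color $i$:
\begin{itemize}
\item[\rm (i)] $B$ contains an $(s,t)$-path of color $i$.
\item[\rm (ii)] There is no $(s,t)$-path of color $i$ whose edges and inner vertices all lie outside $B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B_i$ be the spanning subgraph of $B$ formed by its edges of color $i$. If $B_i+st$ belonged to $\F_i$, then by giving $st$ the color $i$ we would obtain an $\FF$-coloring of $M$. Hence $B_i+st\notin\F_i$.

If (i) fails, then $st$ is a cut-edge of $B_i+st$, so $B_i+st\in\F_i$ by (A). If (ii) fails, then the subgraph of $G$ of color $i$ contains a subdivision of $B_i+st$, so $B_i+st\in\F_i$ by (C1). In both cases we have a contradiction.
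\end{proof}

\section{Frames}\label{Sec:3}

A \emph{scheme} $H$ consists of a finite set of \emph{nodes} and a finite list of \emph{members}, in which repetitions are allowed. A member is either a \emph{link} (a set of two nodes) or a \emph{triple} (a set of three nodes).

We view $H$ as a multigraph on its nodes. Each link contributes one edge, and each triple contributes three edges, its \emph{sides}, which form the \emph{triangle of the triple}. Different members contribute different, possibly parallel, edges. A coloring of these edges with colors $1,\dots,k$ is \emph{good} if every monochromatic cycle is the triangle of a triple and has a cyclic color.

Suppose that in a good coloring we delete one side from every monochromatic triple. Then each color class becomes a forest. Hence we have:

\medskip

(B) In a good coloring of a scheme with $n$ nodes, at most $n-1+\tau_i$ edges have color $i$, where $\tau_i$ is the number of triples all of whose sides have color $i$. Equality is possible only if the edges of color $i$ connect all $n$ nodes. If $i$ is not cyclic, then $\tau_i=0$.

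\medskip

Now we turn a scheme $H$ into a graph $G(H)$. For every member $h$ take a complete graph $K(h)$ on new vertices $(w,h)$, $w\in h$. The graphs $K(h)$ are pairwise disjoint, and we identify their edges with the edges of $H$. Next, for every node $w$, arrange the vertices of the form $(w,h)$ in a sequence. Join every two consecutive ones by a new barrier having these two vertices as its ends, all its other vertices being new. The union of the barriers is the \emph{frame} of $G(H)$.

The graph $G(H)$ is simple and can be constructed in polynomial time. Every vertex lies in at most two barriers and in at most one graph $K(h)$. Thus the maximum degree of $G(H)$ is bounded by a constant depending only on $\FF$.

\begin{lem}\label{lem:frame}
The graph $G(H)$ is $\FF$-colorable if and only if $H$ has a good coloring.
\end{lem}

\begin{proof}
Let $G^-$ be obtained from $G(H)$ by replacing every barrier by a single edge between its ends. We call these edges \emph{bars}. The graph $G^-$ is simple, and its bars form vertex-disjoint paths $P_w$, one for each node $w$ that lies in some member. Contracting these paths gives the multigraph $H$, apart from its isolated nodes.

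Suppose that $G(H)$ has an $\FF$-coloring. We show that the induced coloring of $H$ is good. Let $C$ be a cycle of color $i$ in $H$. At each node $w$ of $C$, join the two edges of $C$ incident with $w$ by a subpath of $P_w$, possibly of length zero. This gives a cycle $C^-$ of $G^-$.

Assume that $C^-$ contains a bar. By Lemma~\ref{lem:barrier}(i), each bar of $C^-$ can be replaced by a path of color $i$ through the corresponding barrier. We obtain a cycle of color $i$ in $G(H)$. If $B$ is one of these barriers, then the part of the cycle outside $B$ contradicts Lemma~\ref{lem:barrier}(ii). Hence $C^-$ contains no bar, so it lies in a single graph $K(h)$. Thus $C$ is the triangle of a triple, and $K_3\in\F_i$, as required.

Conversely, suppose that $H$ has a good coloring. Extend it to $G(H)$ by choosing an $\FF$-coloring of every barrier. Let $D$ be a cycle of color $i$ in $G(H)$ that is not contained in a barrier. A barrier meets the rest of the graph only in its ends, so $D$ either uses none of its edges or traverses it along one path between its ends. Replacing these paths by bars, we obtain a cycle $D^-$ of $G^-$.

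The edges of $D^-$ other than bars form a nonempty set in which every node of $H$ has even degree. This set contains a cycle of $H$ of color $i$. Since the coloring is good, that cycle is the triangle of a triple $h$, and $i$ is cyclic. So $D$ contains all three edges of $K(h)$, whence $D=K(h)$.

Any two edges of a 2-connected graph lie on a common cycle. It follows that every 2-connected block of color $i$ either is contained in a barrier or is a triangle, and the latter happens only if $i$ is cyclic. By (A), we have an $\FF$-coloring of $G(H)$.
\end{proof}

\section{Testing decomposability is hard}\label{Sec:4}

\begin{thm}\label{thm:main}
Let $\FF=(\F_1,\dots,\F_k)$ be a sequence of $k\geq 2$ admissible classes. If every $\F_i$ is the class of forests, then $\FF$-colorability can be tested in polynomial time. Otherwise there is a constant $d$ such that testing $\FF$-colorability is NP-hard for graphs of maximum degree at most $d$.
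\end{thm}

The first statement is an instance of matroid partition \cite{E}. Note also that the problem is in NP whenever the classes can be recognized in polynomial time. This is so for all minor-closed classes \cite{RS13,RS20}, and for them we obtain NP-completeness.

We now prove the second statement. Let $j\geq1$ be the number of cyclic colors. By Lemma~\ref{lem:frame}, it is enough to show that deciding whether a scheme has a good coloring is NP-hard. We distinguish two cases.

\bigskip

\noindent\emph{Case 1. There are $j\geq2$ cyclic colors.}

\medskip

The following lemma is due to B\'erczi, Cs\'aji and Kir\'aly \cite{BCK}. For the convenience of the reader we include a short proof, with no claim of novelty.

\begin{lem}\label{lem:pairs}
The following problem is NP-hard. We are given a graph $\Gamma$ with $\nu$ vertices and $2(\nu-1)$ edges, and a partition of its edges into pairs. Decide whether the edges can be colored with two colors so that each color class is a forest and the two edges of every pair get different colors.
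\end{lem}

\begin{proof}
Suppose that the edges of $K_4$ are partitioned into two forests. Both have three edges, and neither is a star, since the complement of a star is a triangle. So they are paths of the form $abcd$ and $cadb$. In particular, exactly one of the three perfect matchings receives both colors, and the other two are monochromatic and have opposite colors. Label the vertices by $1,2,3,4$. Then we have:

\smallskip

(a) If the edges $12$ and $34$ have different colors, then $13$ and $24$ have one color, while $14$ and $23$ have the other. Such a partition exists for either choice of the color of $13$.

\smallskip

(b) A coloring of the triangle $123$ extends to a partition of $K_4$ into two forests if and only if it is not monochromatic.

\smallskip

We reduce from the following NP-complete problem \cite{S}. Given a set of variables and a list of clauses, each consisting of three distinct variables, color the variables with two colors so that no clause is monochromatic.

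For every clause take a copy of $K_4$, and let the edges of its triangle $123$ correspond to the three variables of the clause. For a variable with $r$ occurrences take copies $K^1,\dots,K^r$ of $K_4$. For $p=1,\dots,r$ form three pairs:
\begin{itemize}
\item the edges $12$ and $34$ of $K^p$;
\item the edge $14$ of $K^p$ and the edge $13$ of $K^{p+1}$, where $K^{r+1}=K^1$;
\item the edge $24$ of $K^p$ and the clause edge corresponding to the $p$th occurrence of the variable.
\end{itemize}
Some edges are still unpaired. Take a second copy of the whole construction, and pair every unpaired edge with its twin. Finally, choose one vertex in each $K_4$ and identify all the chosen vertices. The resulting graph $\Gamma$ has $2(\nu-1)$ edges, and its blocks are the copies of $K_4$.

Suppose that $\Gamma$ has a coloring as required, and consider the first copy of the construction. By (a) and the pairs of the first two kinds, the edges $24$ of $K^1,\dots,K^r$ have a common color. Give this color to the variable. Every clause edge has the color opposite to that of its variable, so by (b) no clause is monochromatic.

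Conversely, given a coloring of the variables with no monochromatic clause, (a) and (b) provide a coloring of the first copy of the construction. We color the second copy in the same way with the two colors exchanged.
\end{proof}

A family of triples is \emph{acyclic} if the only cycles formed by their sides are the triangles of these triples. By (B), an acyclic family of $m$ triples on $n$ nodes satisfies $3m\leq n-1+m$. That is, $2m\leq n-1$, and equality forces the family to connect all the nodes.

\begin{lem}\label{lem:triples}
For every $j\geq2$ the following problem is NP-hard. Given $m$ triples on $n$ nodes, where $2m=j(n-1)$, decide whether they can be partitioned into $j$ acyclic families.
\end{lem}

\begin{proof}
Let $j\geq3$. It is NP-complete to decide whether a $j$-regular graph $\Gamma$ is $j$-edge-colorable \cite{H,LG}. Take as nodes the vertices of $\Gamma$ and a new node $z$, and take the triple $\{x,y,z\}$ for each edge $xy$. Then $2m=j(n-1)$. A family of these triples is acyclic if and only if the corresponding edges form a matching, which proves the lemma in this case.

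Let $j=2$, and let $\Gamma$ be an instance of the problem in Lemma~\ref{lem:pairs}. The nodes are the vertices of $\Gamma$ and one new node $x_\pi$ for every pair $\pi$. If $\pi=\{ab,cd\}$, we take the triples $\{a,b,x_\pi\}$ and $\{c,d,x_\pi\}$. Thus the triples correspond to the edges of $\Gamma$, and we have $n=2\nu-1$ and $m=2(\nu-1)=n-1$.

Consider a family containing exactly one of the two triples at each node $x_\pi$. Its sides are obtained from the corresponding edges of $\Gamma$ by adding, for each such edge $ab$, a path $ax_\pi b$ whose middle node has degree 2. So the family is acyclic if and only if these edges form a forest. In particular, a solution for $\Gamma$ gives a partition into two acyclic families.

Conversely, in any partition into two acyclic families, each family has at most $(n-1)/2$ triples, and therefore exactly that many. Hence each of them connects all the nodes. Since $x_\pi$ lies in only two triples, these belong to different families. By the previous paragraph, we obtain a solution for $\Gamma$.
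\end{proof}

Given an instance of the problem in Lemma~\ref{lem:triples}, choose any tree on its $n$ nodes. Let $H$ be the scheme consisting of the $m$ triples and of $k-j$ parallel links for each edge of the tree.

If the triples can be partitioned into $j$ acyclic families, we give each family its own cyclic color, and each of the $k-j$ copies of the tree its own noncyclic color. This is a good coloring.

Conversely, the number of edges of $H$ is
\[
3m+(k-j)(n-1)=k(n-1)+m.
\]
By (B), in a good coloring all $m$ triples must be monochromatic. Their colors are cyclic, and the triples of any one color form an acyclic family. This completes Case~1.

\bigskip

\noindent\emph{Case 2. There is exactly one cyclic color.}

\medskip

We call the cyclic color \emph{red}. The other $q=k-1$ colors are called \emph{blue} and are denoted by $\beta_1,\dots,\beta_q$. By (B), in a good coloring any part of a scheme with $n$ nodes has at most $q(n-1)$ blue edges.

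First we build a gadget that behaves like an edge which has to be red. A \emph{connector} with ends $v_0$ and $v_q$ has nodes $v_0,\dots,v_q,x_1,\dots,x_q$ and consists of $q$ \emph{segments}. The $p$th segment is made of the triple $\{v_{p-1},v_p,x_p\}$, of $q$ links $v_{p-1}x_p$, and of $q-1$ links $v_{p-1}v_p$.

\begin{clm}\label{clm:1}
In every good coloring of a connector, the red edges connect all its nodes. There is a good coloring in which no blue color contains a path between its ends.
\end{clm}

\begin{proof}
A segment has three nodes and $2q+2$ edges, at most $2q$ of which are blue. So it has two red edges. They are not parallel, and hence they connect the three nodes.

For the second statement, color all the triples red. In the $p$th segment, give the links $v_{p-1}x_p$ the $q$ different blue colors, and give the links $v_{p-1}v_p$ the $q-1$ blue colors other than $\beta_p$. This coloring is good, and the color $\beta_p$ does not connect $v_{p-1}$ with $v_p$.
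\end{proof}

We reduce from satisfiability of CNF formulas in which each variable occurs at most twice positively and at most once negatively. This problem is NP-complete: by \cite{T} we may assume that every variable occurs at most three times, and then we eliminate the variables occurring with only one sign and negate variables where necessary. We may also assume that no clause is empty.

The scheme $H$ has a special node $z$ and is composed of the following parts. By adding \emph{spokes} at a node we mean adding $q-1$ links between this node and $z$.

For every variable there is a \emph{variable gadget} with nodes $z,w,y_0,y_1,y_2$, the last four being new. It consists of the triple $\{z,y_0,w\}$, the four links
\[
zy_1,\quad y_1y_0,\quad zy_2,\quad y_2w,
\]
and spokes at $w,y_0,y_1,y_2$. Each occurrence of the variable is given its own \emph{port}. The negative occurrence gets $y_0$, and the positive ones get $y_1$ and $y_2$.

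For every clause with $r$ literals there is a \emph{clause gadget} with nodes $z,u_1,\dots,u_r$, the last $r$ being new. It consists of $r+1$ links forming the cycle $zu_1\dots u_rz$, and spokes at $u_1,\dots,u_r$. Each node $u_i$ is joined by a new connector to the port of the $i$th literal of the clause.

\begin{clm}\label{clm:2}
If the formula is satisfiable, then $H$ has a good coloring.
\end{clm}

\begin{proof}
Color the connectors as in the second statement of Claim~\ref{clm:1}. At every node, give the spokes the colors $\beta_2,\dots,\beta_q$. All remaining edges will be red or $\beta_1$. Fix a satisfying assignment.

In the gadget of a true variable, color the triple red and the four links $\beta_1$. In the gadget of a false variable, color $zy_1$, $zy_2$ and the side $zw$ red, and color $y_1y_0$, $y_2w$ and the sides $zy_0$, $y_0w$ with $\beta_1$. In both cases the gadget is well colored: the edges of color $\beta_1$ form a tree, and the red edges form the triangle of the triple or a star. Moreover, the port of a true literal is incident with no red edge of its variable gadget.

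In every clause choose a true literal, say the $i$th. Color red one link of the cycle $zu_1\dots u_rz$ incident with $u_i$, and color the other links of this cycle $\beta_1$.

No blue color passes through a connector from one end to the other, and the variable and clause gadgets meet only in $z$. Hence a monochromatic blue cycle would lie in a single gadget or connector, and there is no such cycle.

Consider the red link of a clause, and the connector at the chosen node $u_i$. This link is the only red edge leaving the node set of the connector, because the other end of the connector is the port of a true literal. So the link lies on no red cycle. Once these links are deleted, every connector is attached to the other red edges at its port only. Therefore every red cycle lies in a single variable gadget or connector, and is the triangle of a triple.
\end{proof}

\begin{clm}\label{clm:3}
If $H$ has a good coloring, then the formula is satisfiable.
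\end{clm}

\begin{proof}
Consider the spanning subgraph of a variable gadget formed by its red edges. Its components that do not contain $z$ are called the \emph{pieces} of the variable. We have:

\smallskip

(a) If all sides of the triple are red, then no piece of the variable contains $y_0$.

\smallskip

(b) Otherwise the variable has at most one piece.

\smallskip

\noindent
Statement (a) is clear. For (b), note that the gadget has five nodes and $4q+3$ edges, so at least three edges are red. If the triple is not entirely red, then the red edges form a forest, and this forest has at most two components.

A clause gadget has $r+1$ nodes and $qr+1$ edges, so it contains a red link. Select one red link in every clause gadget. Now contract all red edges of the variable gadgets and of the connectors. By Claim~\ref{clm:1}, each clause node $u_i$ is merged with its port. Each connector leads to a different clause node, so no two pieces are merged, and no piece is merged with $z$. Thus the contracted nodes are $z$ and the pieces.

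The selected links form a forest on the contracted nodes. Indeed, a loop or a cycle among them would give a red cycle of $H$ containing a link, and such a cycle is not the triangle of a triple. Root each tree of this forest, taking $z$ as the root of its own tree. Assign to each clause the end of its selected link that is farther from the root. In this way different clauses are assigned different pieces, and the piece assigned to a clause contains the port of one of its literals.

Make every variable of type (a) true. Its pieces contain only ports of positive occurrences, so all clauses assigned to them are satisfied. A variable of type (b) has at most one clause assigned to a piece of it. If there is such a clause, then it contains a literal of the variable, and we choose the value of the variable so as to satisfy it. The remaining variables get arbitrary values. Now every clause is satisfied.
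\end{proof}

The scheme $H$ can be constructed in polynomial time, so Claims~\ref{clm:2} and~\ref{clm:3} settle Case~2. Theorem~\ref{thm:main} is proved.

\section{Outerthickness, the uncrossed number, and surfaces}\label{Sec:5}

\begin{cor}\label{cor:outer}
It is NP-complete to decide whether a graph of maximum degree at most $14$ has outerthickness at most two. Unless $\mathrm{P}=\mathrm{NP}$, outerthickness cannot be approximated in polynomial time within a factor smaller than $3/2$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $k=2$ and with both classes equal to the class of outerplanar graphs. An outerplanar graph on 8 vertices has at most 13 edges, while $K_8$ has 28. So the minimal obstruction $M$ can be chosen as a subgraph of $K_8$. Then the ends of a barrier have degree at most 6 in it, and its other vertices have degree at most 7. Hence $G(H)$ has maximum degree at most $2\cdot6+2=14$. An approximation within a factor smaller than $3/2$ would distinguish outerthickness at most two from outerthickness at least three.
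\end{proof}

The \emph{uncrossed number} of a graph is the least number of drawings of the graph in the plane such that every edge is free of crossings in at least one of them. Balko et al.\ \cite[Theorem~6]{BHM} gave a polynomial-time reduction from outerthickness to the uncrossed number. As pointed out in \cite{BM}, it preserves the parameter: it transforms a graph $G$ into a graph that has uncrossed number at most two if and only if $G$ has outerthickness at most two. Corollary~\ref{cor:outer} therefore yields:

\begin{cor}
It is NP-hard to decide whether a graph has uncrossed number at most two.
\end{cor}

The graphs embeddable in a fixed surface other than the sphere do not form an admissible class, since (C2) fails. For orientable surfaces this is easily overcome by another use of minimal obstructions.

\begin{thm}
Let $k\geq2$ and $g_1,\dots,g_k\geq0$ be fixed integers. It is NP-complete to decide whether the edges of a graph can be partitioned into $k$ graphs such that the $i$th of them has orientable genus at most $g_i$, for $i=1,\dots,k$.
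\end{thm}

\begin{proof}
The partition and the embeddings form a certificate, so the problem is in NP. By Theorem~\ref{thm:main}, it is NP-hard to decide whether a graph $G$ has thickness at most $k$. Let $M$ be a minimal obstruction for thickness at most $k$, and let $G'$ be the disjoint union of $G$ and $g_1+\dots+g_k$ copies of $M$. We use the fact that the genus of a graph is the sum of the genera of its components \cite{BHKY}.

Suppose that $G$ has thickness at most $k$. Each copy of $M$ splits into $k$ planar graphs and one extra edge, and adding this edge to any one of the $k$ graphs raises its genus by at most one. Giving $g_i$ of the extra edges to the $i$th part, we obtain the required partition of $G'$.

Conversely, in a partition of $G'$ as in the theorem, every copy of $M$ contributes at least one to the genus of some part. These contributions already add up to $g_1+\dots+g_k$. Hence all $k$ parts are planar on $G$.
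\end{proof}

We have no classification for minor-closed classes that are not closed under 1-sums. Example~2 shows that such a classification would have to include further polynomial cases.

\end{document}
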